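\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,esint,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CR}{\mathcal R}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Gradient of the centered fractional maximal function]
{A pointwise bound for the gradient of the centered fractional maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $f\mapsto\nabla M_\beta f$ is bounded and continuous from $W^{1,1}(\R^d)$ to $L^{d/(d-\beta)}(\R^d)$, where $M_\beta$ is the centered fractional maximal operator and $0<\beta<d$. This contains the theorem of Beltran and Madrid for radial functions, as well as its later extension to general functions. Both properties come from one pointwise inequality, which controls $|\nabla M_\beta f|$ by a Riesz potential of $|\nabla f|$ damped beyond a variable scale. The main tool is the Sobolev--Poincar\'e inequality, applied on a single ball to a truncated power of $f$.
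\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and $0\leq\beta<d$. The centered fractional maximal function of $f\in L^1_\loc(\R^d)$ is
\[
M_\beta f(x):=\sup_{t>0}A_tf(x),\qquad\text{where}\qquad
A_tf(x):=\frac{t^\beta}{|B(x,t)|}\int_{B(x,t)}|f(y)|\dy .
\]
Allowing all balls that contain $x$ gives the non-centered operator $\widetilde M_\beta$.

For $p>1$, the action of these operators on $W^{1,p}(\R^d)$ is described by the work of Kinnunen \cite{Kinnunen}, Kinnunen and Saksman \cite{KS} and Luiro \cite{Luiro}. Their arguments depend on Lebesgue space bounds which fail for $p=1$. The endpoint question is whether $f\mapsto|\nabla M_\beta f|$ is nevertheless bounded and continuous from $W^{1,1}(\R^d)$ to $L^{d/(d-\beta)}(\R^d)$. For $\beta=0$ the boundedness problem was raised by Haj\l asz and Onninen \cite{HO}. Kurka \cite{Kurka} solved it for $d=1$, and solutions in higher dimensions are presented in the recent preprints \cite{OpenAI,Long}. This paper deals only with $\beta>0$.

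Carneiro and Madrid \cite{CM} observed that for $\beta\geq1$ boundedness follows from \cite{KS} and the Sobolev embedding. In the harder range $0<\beta<1$, they proved it for $\widetilde M_\beta$ on the line, and Luiro and Madrid \cite{LM} proved it for $\widetilde M_\beta$ on radial functions. The matching continuity results are in \cite{Madrid,BMcont}. Beltran and Madrid \cite[Theorem 1.2]{BM} then treated $M_\beta$ on radial functions. Finally, the radiality assumption was removed by Weigt \cite{Weigt} for boundedness, and by Beltran, Gonz\'alez-Riquelme, Madrid and Weigt \cite{BGMW} for continuity. Our purpose is to give a short, self-contained proof of these results on $M_\beta$.

\begin{theorem}\label{thm:main}
Let $0<\beta<d$ and $q=d/(d-\beta)$.
\begin{enumerate}[i)]
\item If $f\in W^{1,1}(\R^d)$, then $M_\beta f$ is weakly differentiable and
\begin{equation}\label{eq:bound}
\|\nabla M_\beta f\|_{L^q(\R^d)}\leq C(d,\beta)\|\nabla f\|_{L^1(\R^d)}.
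\end{equation}
\item If in addition $f$ is radial or $d=1$, then $M_\beta f$ is differentiable almost everywhere, and its classical and weak gradients agree almost everywhere.
\item The map $f\mapsto\nabla M_\beta f$, and hence also $f\mapsto|\nabla M_\beta f|$, is continuous from $W^{1,1}(\R^d)$ to $L^q(\R^d)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{BM} is the case of radial functions and $0<\beta<1$. Its original proof compares $\nabla M_\beta f$ with $\nabla\widetilde M_\beta f$ and distinguishes cases according to the size of the optimal balls and the direction of the gradients. The proof in \cite{Weigt} uses a Vitali argument, a reduction to dyadic cubes, the coarea formula, the relative isoperimetric inequality and an earlier estimate for the dyadic maximal operator. In both \cite{BM} and \cite{BGMW}, continuity requires further estimates near infinity and for small balls.

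We replace all of this by one inequality. Given $f\in W^{1,1}(\R^d)\setminus\{0\}$, attach to each point $y$ a scale $\rho_f(y)$ by
\begin{equation}\label{eq:rho}
\rho_f(y)^\beta:=\sup_{t>0}\,\min\Big\{t^\beta,\frac{A_tf(y)}{|f(y)|}\Big\}
\qquad\text{if }f(y)\neq0,
\end{equation}
and $\rho_f(y):=1$ otherwise. With $\gamma:=\beta/(d+1)$, define
\[
K_s(z):=\frac{s^\gamma}{(s+|z|)^{d-\beta+\gamma}},\qquad
Tf(x):=\int_{\R^d}K_{\rho_f(y)}(x-y)\,|\nabla f(y)|\dy .
\]

\begin{theorem}\label{thm:pointwise}
Let $0<\beta<d$ and $f\in W^{1,1}(\R^d)\setminus\{0\}$. Then
\[
|\nabla M_\beta f(x)|\leq C(d,\beta)\,Tf(x)\qquad\text{for almost every }x\in\R^d.
\]
\end{theorem}

The Riesz kernel $|z|^{\beta-d}$ just fails to be in $L^q$. Its damped versions $K_s$ are in $L^q$, with a norm that does not depend on $s$, so \eqref{eq:bound} follows from Minkowski's inequality. Moreover, $Tf$ depends continuously on $f$, so part iii) follows from dominated convergence.

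Several ingredients are borrowed, although we reprove them. The formula for the gradient goes back to Luiro \cite{Luiro} and Haj\l asz and Mal\'y \cite{HM}; see also \cite[\S2]{BM}. Lemma \ref{lemma:KS} is the Kinnunen--Saksman estimate in the form used in \cite{Weigt}. Lemma \ref{lemma:scale} expresses the principle, found in \cite{LM,BM,Weigt}, that intersecting optimal balls with comparable averages have comparable radii. Lemma \ref{lemma:ae} and the use of a convergent sequence of majorants come from \cite{BMcont}.

The closest precedent for our main step, Lemma \ref{lemma:poincare}, is \cite[Lemma 2.10]{LM}. There, for radial $f$ and balls far from the origin, the gradient is estimated using only the set where $|f|$ is comparable to its average, and Luiro and Madrid suggested that a modification might settle the general problem. A Poincar\'e inequality on optimal balls, without weight or truncation, appears in \cite[\S2]{BGMW}. Applying Sobolev inequalities to truncations and powers is a classical device of Maz'ya and Moser. To our knowledge, the weight in Lemma \ref{lemma:poincare}, the scale $\rho_f$ and Theorem \ref{thm:pointwise} are new.

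\medskip
\textit{Structure of the paper.} Section \ref{sec:derivative} collects elementary facts about $M_\beta$ and its truncations. The key estimate is proved in Section \ref{sec:key}. From it we deduce boundedness in Section \ref{sec:bounded} and continuity in Section \ref{sec:continuity}.

\section{The derivative of the truncated maximal function}\label{sec:derivative}

From now on $0<\beta<d$ and $q=d/(d-\beta)$. Functions are real-valued. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $d$ and $\beta$. For a ball $B$, we let $2B$ be its concentric double and $g_B=\fint_Bg$ the mean of $g$ over $B$. The unit ball has volume $\omega_d$.

We use two textbook facts about Sobolev functions. The first is the chain rule \cite[\S7.4]{GT}: if $f$ is weakly differentiable, then $\nabla f=0$ a.e.\ on each set $\{f=c\}$, and $\nabla(\Phi\circ f)=\Phi'(f)\nabla f$ for $\Phi$ Lipschitz and piecewise $C^1$. In particular $\nabla|f|=\sgn(f)\nabla f$ and $|\nabla|f||=|\nabla f|$ a.e. The second is the Sobolev--Poincar\'e inequality: if $B$ has radius $r$ and $g\in W^{1,1}(B)$, then
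\begin{equation}\label{eq:SP}
\Big(\fint_B|g-g_B|^p\Big)^{1/p}\lesssim r\fint_B|\nabla g|,\qquad p:=\frac{d+1}{d}.
\end{equation}
Since $(d-1)p<d$, this follows by Minkowski's inequality from the bound $|g(x)-g_B|\lesssim\int_B|x-y|^{1-d}|\nabla g(y)|\dy$ of \cite[Lemma 7.16]{GT}.

Replacing $f$ by $|f|$ changes neither $M_\beta f$, $Tf$ nor $\|\nabla f\|_1$, and Theorem \ref{thm:main} i) and ii) are trivial for $f=0$. Thus, until the end of Section \ref{sec:bounded}, we fix
\[
f\in W^{1,1}(\R^d)\setminus\{0\},\qquad f\geq0 .
\]
Each $A_tf$ is $C^1$, with $\nabla A_tf(x)=t^\beta\fint_{B(x,t)}\nabla f$. Both $A_tf(x)$ and $\nabla A_tf(x)$ are jointly continuous in $(x,t)$, and
\begin{equation}\label{eq:trivial}
A_tf\leq\omega_d^{-1}t^{\beta-d}\|f\|_1,\qquad
|\nabla A_tf|\leq\omega_d^{-1}t^{\beta-d}\|\nabla f\|_1 .
\end{equation}
Also, $A_tf(x)>0$ for large $t$. It follows that $0<\rho_f<\infty$ and, restricting \eqref{eq:rho} to rational $t$, that $\rho_f$ is measurable. Finally, the inclusion $B(y,t)\subset B(x,t+|x-y|)$ gives
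\begin{equation}\label{eq:inclusion}
A_tf(y)\leq\Big(1+\frac{|x-y|}{t}\Big)^{d-\beta}A_{t+|x-y|}f(x).
\end{equation}

Let $\CR_x(f):=\{r>0:A_rf(x)=M_\beta f(x)\}$ be the set of \textit{good radii} at $x$.

\begin{lemma}\label{lemma:basic}
The operator $M_\beta$ is bounded from $L^1(\R^d)$ to $L^1(B)$ for every ball $B$. For a.e.\ $x$, one has $A_tf(x)\to0$ both as $t\to0$ and as $t\to\infty$, and hence $\CR_x(f)\neq\emptyset$.
\end{lemma}

\begin{proof}
For any $h\in L^1(\R^d)$,
\[
\omega_dA_th(x)\leq\int_{B(x,t)}\frac{|h(y)|}{|x-y|^{d-\beta}}\dy
\leq\int_{\R^d}\frac{|h(y)|}{|x-y|^{d-\beta}}\dy=:Ih(x).
\]
By Tonelli's theorem, $\int_BIh\leq C(d,\beta,B)\|h\|_1$, which proves the first claim. Wherever $Ih(x)<\infty$, the middle term tends to $0$ as $t\to0$. The limit at infinity follows from \eqref{eq:trivial}.
\end{proof}

For $n\in\N$, consider the truncated maximal function $u_n:=\sup_{t\geq1/n}A_tf$. By \eqref{eq:trivial}, the supremum is attained at every point and $u_n$ is Lipschitz. By Rademacher's theorem, $u_n$ is differentiable a.e. Note that $0<u_n\uparrow M_\beta f$.

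\begin{lemma}\label{lemma:truncated}
\leavevmode
\begin{enumerate}[i)]
\item If $u_n$ is differentiable at $x$, $r\geq1/n$ and $u_n(x)=A_rf(x)$, then $\nabla u_n(x)=\nabla A_rf(x)$.
\item If $f\in L^\infty(B(x_0,2\delta))$, then $M_\beta f=u_n$ on $B(x_0,\delta)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), the non-negative function $u_n-A_rf$ vanishes at $x$, so its gradient vanishes there too. For ii), if $n$ is large and $t<1/n$, then on $B(x_0,\delta)$
\[
A_tf\leq n^{-\beta}\|f\|_{L^\infty(B(x_0,2\delta))}\leq\inf_{B(x_0,\delta)}u_1\leq u_n,
\]
because $u_1$ is positive and continuous on $\R^d$.
\end{proof}

\section{The key estimate}\label{sec:key}

\begin{proposition}\label{prop:key}
Suppose that $x\in\R^d$ and $r>0$ satisfy
\begin{equation}\label{eq:optimal}
A_tf(x)\leq A_rf(x)\qquad\text{for all }t\geq r.
\end{equation}
Then $|\nabla A_rf(x)|\lesssim Tf(x)$.
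\end{proposition}

Fix such $x$ and $r$ for the rest of this section, and set
\[
B:=B(x,r),\qquad a:=f_B,\qquad\lambda:=\frac{1-2^{-\beta}}{2},\qquad
E:=\{y\in2B:f(y)>\lambda a\}.
\]
Since $f$ is not the zero function, \eqref{eq:optimal} forces $a>0$. By \eqref{eq:inclusion} and \eqref{eq:optimal},
\begin{equation}\label{eq:nearby}
A_tf(y)\leq\Big(1+\frac{|x-y|}{t}\Big)^{d-\beta}r^\beta a
\qquad\text{for all }y\in\R^d,\ t\geq r.
\end{equation}

\begin{lemma}\label{lemma:KS}
One has $|\nabla A_rf(x)|\leq(d-\beta)\,r^{\beta-1}a$.
\end{lemma}

\begin{proof}
Take $t=r$ and $y=x+he$ in \eqref{eq:nearby}, where $|e|=1$ and $h\geq0$. Equality holds at $h=0$, so comparing right derivatives there gives $e\cdot\nabla A_rf(x)\leq(d-\beta)r^{\beta-1}a$.
\end{proof}

The next lemma is the heart of the proof. It estimates $a$ by the gradient of $f$, ignoring the points where $f$ is much smaller than $a$ and giving little weight to those where $f$ is much larger.

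\begin{lemma}\label{lemma:poincare}
One has
\[
\frac ar\lesssim\frac1{r^d}\int_E\Big(\frac a{f(y)}\Big)^{\frac1{d+1}}|\nabla f(y)|\dy .
\]
\end{lemma}

\begin{proof}
Let $g:=\max\{f/a,\lambda\}^{1/p}$, with $p$ as in \eqref{eq:SP}. By the chain rule, $g\in W^{1,1}(2B)$ and
\[
|\nabla g|=\frac1{pa}\Big(\frac af\Big)^{\frac1{d+1}}|\nabla f|\quad\text{a.e.\ in }E,
\qquad\nabla g=0\quad\text{a.e.\ in }2B\setminus E.
\]
Taking $t=2r$ in \eqref{eq:optimal} gives $f_{2B}/a\leq2^{-\beta}=1-2\lambda$. Since $f/a\leq g^p\leq f/a+\lambda$,
\[
\Big(\fint_Bg^p\Big)^{1/p}\geq1\qquad\text{and}\qquad
g_{2B}\leq\Big(\fint_{2B}g^p\Big)^{1/p}\leq(1-\lambda)^{1/p}.
\]
The triangle inequality and \eqref{eq:SP} on $2B$ now give
\[
1-(1-\lambda)^{1/p}\leq\Big(\fint_B|g-g_{2B}|^p\Big)^{1/p}\lesssim r\fint_{2B}|\nabla g|.
\]
The left-hand side is a positive constant. Multiplying by $a/r$ proves the lemma.
\end{proof}

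It remains to express the weight $a/f(y)$ through the scale $\rho_f(y)$, which does not depend on the ball.

\begin{lemma}\label{lemma:scale}
For every $y\in E$,
\[
\frac a{f(y)}\lesssim\Big(\frac{\rho_f(y)}r\Big)^\beta\lesssim1 .
\]
\end{lemma}

\begin{proof}
Recall that $|x-y|<2r$ and $f(y)>\lambda a$. For $t\leq r$, the minimum in \eqref{eq:rho} is at most $r^\beta$. For $t\geq r$, it is at most $A_tf(y)/f(y)\leq3^d\lambda^{-1}r^\beta$, by \eqref{eq:nearby}. This proves the second inequality.

For the first, choose $t=r+|x-y|$. Then $t^\beta\geq r^\beta\geq\lambda r^\beta a/f(y)$. Moreover, \eqref{eq:inclusion} with $x$ and $y$ interchanged gives $r^\beta a=A_rf(x)\leq3^dA_tf(y)$. So both terms in the minimum in \eqref{eq:rho} are $\gtrsim r^\beta a/f(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Apply the three lemmas in order. As $\gamma=\beta/(d+1)$,
\[
|\nabla A_rf(x)|\lesssim r^{\beta-d}\int_E\Big(\frac a{f(y)}\Big)^{\frac1{d+1}}|\nabla f(y)|\dy
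\lesssim\int_E\frac{\rho_f(y)^\gamma}{r^{d-\beta+\gamma}}\,|\nabla f(y)|\dy .
\]
By Lemma \ref{lemma:scale}, $\rho_f(y)+|x-y|\lesssim r$ on $E$. Hence the last integral is $\lesssim Tf(x)$.
\end{proof}

\section{Boundedness}\label{sec:bounded}

We now prove Theorem \ref{thm:pointwise} and parts i) and ii) of Theorem \ref{thm:main}. Since $K_s(z)=s^{\beta-d}K_1(z/s)$ and $(d-\beta)q=d$, one has $\|K_s\|_q=\|K_1\|_q$ for all $s>0$. This norm is finite because $\gamma>0$. By Minkowski's integral inequality,
\begin{equation}\label{eq:T}
\|Tf\|_q\leq\|K_1\|_q\,\|\nabla f\|_1 .
\end{equation}

For a.e.\ $x$, all the functions $u_n$ are differentiable at $x$ and $\CR_x(f)\neq\emptyset$. Fix such a point. A radius attaining the supremum in $u_n(x)$ satisfies \eqref{eq:optimal}, so Lemma \ref{lemma:truncated} i) and Proposition \ref{prop:key} give
\begin{equation}\label{eq:un}
|\nabla u_n(x)|\lesssim Tf(x)\qquad\text{uniformly in }n.
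\end{equation}
Furthermore, any $r\in\CR_x(f)$ attains that supremum once $n\geq1/r$, and then $\nabla u_n(x)=\nabla A_rf(x)$. Thus $\nabla u_n$ converges a.e., and by \eqref{eq:T}, \eqref{eq:un} and dominated convergence it converges in $L^q$. Since $u_n\uparrow M_\beta f\in L^1_\loc(\R^d)$ by Lemma \ref{lemma:basic}, the limit is the weak gradient of $M_\beta f$. In particular, for a.e.\ $x$,
\begin{equation}\label{eq:formula}
\nabla M_\beta f(x)=\nabla A_rf(x)\qquad\text{for every }r\in\CR_x(f).
\end{equation}
Letting $n\to\infty$ in \eqref{eq:un} proves Theorem \ref{thm:pointwise}, and \eqref{eq:T} then gives \eqref{eq:bound}.

If $d=1$, then $f$ is bounded. If $f$ is radial, its profile lies in $W^{1,1}_\loc(0,\infty)$, so $f$ is locally bounded on $\R^d\setminus\{0\}$. In both cases, Lemma \ref{lemma:truncated} ii) shows that $M_\beta f$ is locally Lipschitz on $\R^d\setminus\{0\}$. Part ii) follows from Rademacher's theorem. \qed

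\section{Continuity}\label{sec:continuity}

It remains to prove part iii) of Theorem \ref{thm:main}. Let $f_j\to f$ in $W^{1,1}(\R^d)$. We must show that
\begin{equation}\label{eq:goal}
\|\nabla M_\beta f_j-\nabla M_\beta f\|_q\to0 .
\end{equation}

\subsection{Preliminaries}
If $f=0$, then \eqref{eq:goal} follows from \eqref{eq:bound}, so we may assume that $f$ and all the $f_j$ are non-zero. It is enough to show that every subsequence has a further subsequence satisfying \eqref{eq:goal}. We may therefore assume that $\sum_j\|f_j-f\|_1<\infty$. By Lemma \ref{lemma:basic}, $\sum_jM_\beta(f_j-f)$ is then locally integrable. Hence, for a.e.\ $x$,
\begin{equation}\label{eq:uniform}
f_j(x)\to f(x)\qquad\text{and}\qquad
\sup_{t>0}|A_tf_j(x)-A_tf(x)|\leq M_\beta(f_j-f)(x)\to0 .
\end{equation}
Next,
\[
\big|\nabla|f_j|-\nabla|f|\big|\leq|\nabla f_j-\nabla f|+|\sgn f_j-\sgn f|\,|\nabla f| .
\]
The last term is at most $2|\nabla f|$, and it tends to $0$ a.e.\ because $\nabla f=0$ a.e.\ on $\{f=0\}$. So $|f_j|\to|f|$ in $W^{1,1}(\R^d)$, and we may also assume that $f_j,f\geq0$.

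\begin{lemma}\label{lemma:ae}
One has $\nabla M_\beta f_j\to\nabla M_\beta f$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $x$ at which \eqref{eq:uniform} holds, and at which Lemma \ref{lemma:basic} and \eqref{eq:formula} hold for $f$ and every $f_j$. Pick $r_j\in\CR_x(f_j)$. By \eqref{eq:uniform}, $A_{r_j}f(x)\to M_\beta f(x)>0$. Since $A_tf(x)$ is continuous in $t$ and tends to $0$ at both ends of $(0,\infty)$, the $r_j$ stay in a compact subset of $(0,\infty)$, and all their limit points lie in $\CR_x(f)$. By \eqref{eq:formula} and the continuity of $t\mapsto\nabla A_tf(x)$, it follows that $\nabla A_{r_j}f(x)\to\nabla M_\beta f(x)$. Finally, \eqref{eq:formula} for $f_j$ gives
\[
|\nabla M_\beta f_j(x)-\nabla A_{r_j}f(x)|\leq\omega_d^{-1}r_j^{\beta-d}\|\nabla f_j-\nabla f\|_1\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:T}
One has $Tf_j\to Tf$ in $L^q(\R^d)$.
\end{lemma}

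\begin{proof}
For a.e.\ $y$ with $f(y)>0$, we have $M_\beta f(y)<\infty$, and \eqref{eq:uniform} shows that $A_tf_j(y)/f_j(y)\to A_tf(y)/f(y)$ uniformly in $t$. Hence $\rho_{f_j}(y)\to\rho_f(y)$. By Minkowski's integral inequality,
\[
\|Tf_j-Tf\|_q\leq\|K_1\|_q\|\nabla f_j-\nabla f\|_1
+\int_{\{f>0\}}\big\|K_{\rho_{f_j}(y)}-K_{\rho_f(y)}\big\|_q\,|\nabla f(y)|\dy .
\]
The last integrand is at most $2\|K_1\|_q|\nabla f|$. It tends to $0$ a.e., since the dilates $K_s$ depend continuously on $s>0$ in $L^q$. The lemma follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} iii)}
By Lemma \ref{lemma:T}, we may pass to a subsequence with $\sum_j\|Tf_j-Tf\|_q<\infty$. Theorem \ref{thm:pointwise} then gives, for every $j$,
\[
|\nabla M_\beta f_j|\lesssim Tf_j\leq Tf+\sum_k|Tf_k-Tf|\in L^q(\R^d).
\]
Now \eqref{eq:goal} follows from Lemma \ref{lemma:ae} and dominated convergence. \qed

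\end{document}
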